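# A Short Proof of the Boltzmann–Sinai Ergodic Hypothesis for Hard Disk and Hard Ball Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N\ge2$ hard balls of radius $r$ and masses $m_1,\dots,m_N$ move in the flat unit torus $\mathbb T^\nu$, $\nu\ge2$. We derive the ergodicity, and hence the Bernoulli property, of this system from the Theorem on Local Ergodicity by a dimension count in a symplectic vector space and Bessel's inequality. The proof covers all masses and all but finitely many admissible radii, and it uses no induction on $N$.

Primary subject classification: 37D50

## §1. Introduction

The Boltzmann–Sinai hypothesis [Sin(1963)] states that a gas of hard balls on a torus is ergodic once its obvious integrals are fixed. Sinai settled the case of two disks in [Sin(1970)]. Sinai and Chernov [S-Ch(1987)] treated two balls in any dimension and proved the Theorem on Local Ergodicity, later refined in [K-S-Sz(1990)] and [B-Ch-Sz-T(2002)]. With this tool Krámli, Simányi and Szász reached three and four balls [K-S-Sz(1991)], [K-S-Sz(1992)], and Simányi reached $N\le\nu$ [Sim(1992-A)], [Sim(1992-B)].

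For arbitrary $N$, complete hyperbolicity was obtained for typical parameters in [S-Sz(1999)] and for all parameters in [Sim(2002)]. Simányi then proved ergodicity for typical hard disk systems [Sim(2003)], for typical systems with $\nu\ge3$ [Sim(2004)], and finally without exceptional parameters [Sim(2009)], [Sim(2013)].

We recall the model. The balls have centers $q_i\in\mathbb T^\nu=\mathbb R^\nu/\mathbb Z^\nu$ and velocities $v_i$, and they collide elastically. The total momentum is zero, and configurations that differ by a common translation are identified. The compound velocity lies in the Euclidean space
$$\mathcal Z=\Big\{v\in(\mathbb R^\nu)^N:\ \sum m_iv_i=0\Big\},\qquad \langle u,v\rangle=\sum m_i\,u_i\cdot v_i,$$
of dimension $d=\nu(N-1)$. The configuration space $\mathbf Q$ is a flat $d$-torus with the sets $\{\operatorname{dist}(q_i,q_j)<2r\}$ removed. The motion is the billiard flow $S^t$ in $\mathbf Q$. We consider it at unit speed with the Liouville measure.

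The earlier proofs verify three statements, whose terms are defined in §2.

**Step I.** Orbits with a rich collision sequence are sufficient, outside a set of codimension two.

**Step II.** Orbits whose collision sequence is not rich cannot separate ergodic components.

**Step III.** Almost every singular orbit is sufficient (the Chernov–Sinai Ansatz).

Step II was proved in [Sim(1992-A)] from the ergodicity of the systems with fewer balls, which makes all these proofs inductive. In Step I, the paper [Sim(2002)] gives only codimension one. Much of the later work deals with the exceptional hypersurfaces that this leaves possible. They must be shown not to separate ergodic components ([Sim(2003)], §4–8, and [Sim(2009)]) and not to coincide with singularities ([Sim(2003)], §3, and [Sim(2013)]).

Here we show by linear algebra that such hypersurfaces do not occur for rich orbits. We also give a direct argument for Step II. Step III then follows quickly. The result is the following.

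**Theorem.** *Let $N\ge2$ and $\nu\ge2$. There is a finite set of radii, depending only on $N$ and $\nu$, with the following property. If $r$ is outside this set and $\operatorname{int}\mathbf Q$ is connected, then for all masses $m_1,\dots,m_N>0$ the hard ball flow is ergodic, completely hyperbolic and Bernoulli.*

**Remark 1.** The case $\nu=2$ contains the main theorem of [Sim(2003)], which asserts the same for almost every $(m_1,\dots,m_N;r)$. We omit finitely many radii only in order to quote the general theory of semi-dispersing billiards under its usual non-degeneracy hypothesis.

**Remark 2.** The dynamical results we quote are listed in §2.6. They belong to that general theory, and the earlier proofs use them too. We use none of the results of [Sim(1992-A)], [Sim(1992-B)], [S-Sz(1999)], or Simányi's papers of 2002–2013.

**Remark 3.** Several ideas are borrowed.

- Neutral vectors, advances, the three steps, and the fibrewise treatment of codimension-two sets come from the works of Sinai, Chernov, Krámli, Simányi and Szász cited above.
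- Moving two non-interacting groups of balls relative to each other is a device of [K-S-Sz(1991)] and [Sim(1992-A)].
- The observation that equal advances force a neutral vector to be trivial is in [Sim(1992-B)].
- The monotone form $Q$ is taken from [W(1985)] and [L-W(1995)]. Its use for comparing hypersurfaces with singularities follows §7 of [Sim(2003)].
- The harmonic analysis in §5 is the classical method of Weyl and Bohr.

To our knowledge the argument of §4, and the application of that method in §5, are new. The closest earlier result to §4 is the codimension-two statement of [Sim(2004)], proved by algebraic geometry for $\nu\ge3$ and typical parameters.

Section 2 collects the prerequisites. Section 3 states three results and deduces the Theorem from them. They are proved in §4–6, and §7 contains two comments.

## §2. Prerequisites

### 2.1 The scatterers and the phase space

For $c\in\mathbb R^\nu$, let $\iota_{ij}c\in\mathcal Z$ have $i$-th component $c/m_i$, $j$-th component $-c/m_j$, and all other components zero. Then
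$$\langle\iota_{ij}c,u\rangle=c\cdot(u_i-u_j).\tag{2.1}$$
For a pair $\sigma=\{i,j\}$ put $L_\sigma=\iota_{ij}\mathbb R^\nu$, and let $P_\sigma$ be the orthogonal projection onto $L_\sigma$. Lifted to $\mathcal Z$, the scatterer of $\sigma$ is a union of cylinders $\|P_\sigma q-\ell\|<\rho$. Distinct pairs have $L_\sigma\cap L_{\sigma'}=0$, and disjoint pairs have $L_\sigma\perp L_{\sigma'}$. By (2.1), the spaces $L_\sigma$ belonging to the edges of a connected graph on $\{1,\dots,N\}$ span $\mathcal Z$.

It is convenient to allow all speeds, so we work in
$$\mathbf M=\operatorname{int}\mathbf Q\times(\mathcal Z\setminus\{0\}).$$
Functions on the unit speed phase space are extended to $\mathbf M$ by homogeneity of degree zero.

A collision is *regular* if exactly one cylinder is touched and the contact is not tangential. An orbit is *non-singular* if all its collisions are regular. Along a finite non-singular segment, the collision times, normals and velocities depend analytically on the initial point, and the flow is a local analytic diffeomorphism.

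### 2.2 The omitted radii

Let $g(q)$ be the minimum of the functions $|q_i-q_j-l|^2$, where $i<j$ and $l\in\mathbb Z^\nu$. On $[0,1]^{\nu N}$ only finitely many of them matter. Call $q$ critical if some convex combination of the differentials of the functions attaining the minimum vanishes at $q$.

The critical set is semialgebraic. It is therefore a finite union of connected smooth manifolds, on each of which the set of minimizing functions is fixed. Along a curve in one of these manifolds the minimizing functions have a common derivative, and criticality makes it zero. So $g$ has finitely many critical values.

We omit the radii for which $4r^2$ is a critical value for some number of balls between $2$ and $N$. For any other radius, each point of $\partial\mathbf Q$ has a direction in which all the minimizing functions increase. By compactness, the solid angle of $\mathbf Q$ at its boundary points is then bounded away from zero. The same holds for every subsystem.

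### 2.3 The linearized flow

Consider a regular collision of the pair $\sigma$ with unit normal $n\in L_\sigma$. Let $R$ be the reflection in $n^\perp$, and put
$$Vu=u-\frac{\langle u,n\rangle}{\langle v^-,n\rangle}\,v^- .$$
Under a variation of the orbit, the point of impact moves by $V\delta q^-$ and the normal by $\rho^{-1}P_\sigma V\delta q^-$. Differentiating the reflection law gives the familiar formulas
$$\delta q^+=R\,\delta q^-,\qquad \delta v^+=R(\delta v^-+K\delta q^-),\qquad K=2\rho^{-1}|\langle v^-,n\rangle|\,V^*P_\sigma V .$$
The operator $K$ is symmetric and non-negative, and its range is $L_\sigma\cap(v^-)^\perp$.

Let a non-singular forward orbit have collision times $t_1<t_2<\cdots$, pairs $\sigma_k$ and reflections $R_k$. *Flight $k$* is the time interval $(t_k,t_{k+1})$, with $t_0=0$. We *unfold* the orbit by identifying a vector on flight $k$ with its preimage under $R_k\cdots R_1$. The velocity becomes a constant vector $v$. A tangent vector of $\mathbf M$ becomes a *Jacobi field* $(p,u)=(\delta q,\delta v)$, where $p$ is continuous, $u$ has a constant value $u_k$ on flight $k$, and
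$$\dot p=u,\qquad u_k-u_{k-1}=K_k\,p(t_k).\tag{2.2}$$
Let $E_k\subset v^\perp$ be the range of $K_k$. Before unfolding, $E_k$ is the space $L_{\sigma_k}\cap v^\perp$ on either flight adjacent to collision $k$.

By (2.2), the Wronskian $\langle u,p'\rangle-\langle p,u'\rangle$ of two Jacobi fields is constant. The form $Q=\langle p,u\rangle$ grows at the rate $\|u\|^2$ during flights and jumps by $\langle K_kp,p\rangle\ge0$ at collisions. This gives:

**Lemma 2.3.** *The form $Q$ is non-decreasing. Suppose it has equal values at two different times, as happens if $u=0$ at both. Then between these times $u=0$, and $p$ is a constant vector orthogonal to $E_k$ for every intervening collision $k$.*

### 2.4 Neutral vectors, advances and sufficiency

An unfolded vector $W$ is *neutral* for collision $k$ if $W\perp E_k$. Equivalently, before unfolding, there is a unique number $\alpha_k$, the *advance*, such that
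$$W^--\alpha_kv^-=W^+-\alpha_kv^+\in L_{\sigma_k}^\perp .\tag{2.4}$$
Here $\pm$ refer to the two adjacent flights, and $W^+=R_kW^-$.

A non-singular orbit, or a part of one, is *sufficient* if its spaces $E_k$ span $v^\perp$. An orbit with a single singular collision has two branches, and it is called sufficient if both are. In particular it is sufficient if it contains a sufficient non-singular half-orbit.

The *collision graph* of a set of collisions has vertices $1,\dots,N$ and edges $\sigma_k$. A forward orbit is *rich* if each of its tails has a connected collision graph.

### 2.5 Hypersurfaces and generic points

A *hypersurface* is a real analytic submanifold $J\subset\mathbf M$ of codimension one. Null subsets of $J$ are understood with respect to its own volume.

If $(z,w)$ is a normal vector of $J$, call $(w,-z)$ a *characteristic vector*. The tangent space of $J$ consists of the vectors whose Wronskian with $(w,-z)$ is zero. Hence the flow takes characteristic vectors of $J$ to characteristic vectors of its image. The sign of $Q(w,-z)=-\langle z,w\rangle$ depends only on the point of $J$. In this sense we write $Q>0$, $Q=0$ or $Q<0$ on $J$. Two hypersurfaces with different signs at a common point are transversal there.

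**Lemma 2.5.** *The points with a singular forward orbit lie on countably many hypersurfaces with $Q<0$. The points with a singular backward orbit lie on countably many hypersurfaces with $Q>0$.*

**Proof.** Choose a rational time on the flight that ends in the first singular collision. Let $(q,v)$ be the phase point at that time, and let $\tau>0$ be the remaining time of flight.

If some contact is tangential, then $(q,v)$ satisfies $\min_t\|P_\sigma(q+tv)-\ell\|=\rho$. This equation defines a hypersurface with normal $(n,\tau n)$.

Otherwise two cylinders are hit transversally at the same time, with unit normals $n_1\ne n_2$. The differentials of the two hitting times are $-\langle n_a,\delta q+\tau\delta v\rangle/\langle n_a,v\rangle$ for $a=1,2$. Equality of the times therefore defines a hypersurface with normal $(z,\tau z)$, where
$$z=\frac{n_1}{\langle n_1,v\rangle}-\frac{n_2}{\langle n_2,v\rangle}.$$
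This vector is nonzero because both denominators are negative.

In both cases $Q<0$, and this persists when we pull back to time zero. Time reversal gives the second assertion. ∎

We shall use the following countable list of analytic functions, each defined where the collisions involved are regular:

- the minors of the unfolded operators $K_k+K_{k+1}+\dots+K_l$;
- the products $(v_i-v_j)\cdot(v_h-v_j)$, each factor being evaluated on some specified flight.

Let $J$ be a hypersurface or an open subset of $\mathbf M$. A point $x\in J$ is *generic in $J$* if every listed function that vanishes at $x$ vanishes on a neighborhood of $x$ in $J$. At a non-generic point some listed function vanishes to finite order along $J$, so one of its partial derivatives in a chart of $J$ has a regular zero there. The non-generic points thus lie on countably many analytic submanifolds of codimension one in $J$.

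### 2.6 Quoted results

The following facts hold for semi-dispersing billiards with algebraic boundary components, connected $\operatorname{int}\mathbf Q$, and solid angles bounded away from zero. Connectedness is not needed for (A).

**(A)** Only finitely many collisions occur in a finite time [V(1979)], [B-F-K(1998)].

**(B)** Outside countably many submanifolds of codimension at least two, an orbit has at most one singular collision, and that collision is a single tangency or a double collision ([K-S-Sz(1990)], Lemma 4.1; [K-S-Sz(1991)], Lemma 4.15).

**(C) The Theorem on Local Ergodicity** ([S-Ch(1987)]; [K-S-Sz(1990)], Corollary 3.12; [B-Ch-Sz-T(2002)], Theorem 4.4). Let $\mathcal{SR}^+$ be the $(2d-3)$-dimensional cell complex of singular collisions with outgoing unit velocity. Assume the *Ansatz*: almost every point of $\mathcal{SR}^+$ has a non-singular, sufficient forward orbit. Then every interior phase point whose orbit is sufficient and has at most one singularity, as in (B), has a neighborhood contained mod $0$ in one ergodic component.

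Some formulations of (C) also ask for infinitely many non-tangential collisions in both time directions. Sufficient orbits have them. Indeed, straight motion on a torus is recurrent, so an orbit that ends in a straight ray is an entire straight line.

**(D)** If almost every orbit is sufficient, then the flow is completely hyperbolic: its Lyapunov exponents transversal to the flow are nonzero almost everywhere [S-Ch(1987)], [W(1985)]. If it is also ergodic, then it is a K-flow [Sin(1970)], [K-S(1986)], [S-Ch(1987)], and it is Bernoulli [C-H(1996)], [O-W(1998)].

## §3. The Proof of the Theorem (Using the Results of §4–6)

The first ingredient, proved in §4, is a strong form of Step I.

**Key Lemma 3.1.** *Let $J$ be a hypersurface or an open subset of $\mathbf M$, and let $x$ be generic in $J$. If the forward orbit of $x$ is non-singular and rich, then it is sufficient.*

The second ingredient concerns orbits that are not rich. Let $H$ be a nonempty proper subset of $\{1,\dots,N\}$. Let $\mathcal A_H$ be the Borel set of points whose forward orbit is non-singular and has no collision between $H$ and $H^c$.

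Let $b_H(v)\in\mathbb R^\nu$ be the velocity of the center of mass of $H$ minus that of $H^c$. For $c\in\mathbb R^\nu$, let $B_Hc\in\mathcal Z$ be the vector whose components are constant on $H$ and constant on $H^c$, and which satisfies $b_H(B_Hc)=c$. The sets
$$\{(q,v+B_Hc):c\in\mathbb R^\nu\}$$
are the *$H$-fibres*. On each of them $b_H$ is an affine coordinate.

In the *decoupled flow*, the balls of $H$ pass freely through those of $H^c$. Moving within a fibre only adds a uniform drift to each group. So either all points of a fibre have a non-singular decoupled forward orbit, or none has. In the first case we call the fibre *regular*. Every fibre that meets $\mathcal A_H$ is regular. Almost every fibre is regular, since the proof of Lemma 2.5 applies to the decoupled flow.

Finally, put
$$\Pi_H=\bigcup_{\kappa\in\mathbb Z^\nu,\ 0<|\kappa|\le 1/(4r)}\{(q,v)\in\mathbf M:\ \kappa\cdot b_H(v)=0\},\qquad \Pi=\bigcup_H\Pi_H .$$
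This is a finite union of hyperplanes. Their normals are $(0,B_H\kappa)$, so $Q=0$ on them.

The next two statements are proved in §5 and §6.

**Key Lemma 3.2.** *In each regular $H$-fibre, the set $\overline{\mathcal A_H}\setminus\Pi_H$ is covered by countably many affine subspaces of codimension two.*

**Proposition 3.3.** *Almost every point of $\mathbf M$ has a non-singular, rich and sufficient forward orbit. The same holds for almost every point of any hypersurface $J\subset\mathbf M\setminus\Pi$ on which $Q\ge0$.*

**Proof of the Theorem.** By Proposition 3.3 and (D), only ergodicity remains to be proved.

**1° The Ansatz.** The backward singularity hypersurfaces of Lemma 2.5 have $Q>0$, so they meet $\Pi$ in null sets. By Proposition 3.3, almost all their points have non-singular, sufficient forward orbits.

Almost every $(q,v)\in\mathcal{SR}^+$ leaves the boundary at once, since this fails only when two touching balls have equal velocities. On a top-dimensional cell of $\mathcal{SR}^+$, consider the map
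$$((q,v),t,\lambda)\mapsto(q+tv,\lambda v),\qquad t>0\text{ small},\ \lambda>0 .$$
It is a one-to-one analytic map of a $(2d-1)$-manifold into those hypersurfaces. It has full rank almost everywhere, so preimages of null sets are null. The Ansatz follows, and (C) is available.

**2° The jump set.** Let $f$ be the indicator of an invariant set. Let $F\subset\mathbf M$ be the closed set of points that have no neighborhood on which $f$ is almost everywhere constant. After changing $f$ on a null set, we may assume that it is locally constant off $F$. The set $F$ is invariant along non-singular orbit segments, and it is null by Proposition 3.3 and (C). We must show that $F=\emptyset$.

Let $J\subset\mathbf M\setminus\Pi$ be a hypersurface. By analyticity, the sign of $Q$ is locally constant off a null subset of $J$. Apply Proposition 3.3 where $Q\ge0$ and its time reversal where $Q<0$. Together with (B) and (C), this shows that
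$$F\cap J\ \text{ is null in }J.\tag{3.4}$$

**3° Every hypersurface meets $F'=F\setminus\Pi$ in a meagre subset of $F'$.** Suppose that $J$ does not. Since $J$ is a countable union of compact sets, it then contains a nonempty relatively open subset of $F'$. So some $x\in F'$ has a neighborhood $U$, disjoint from $\Pi$, such that $F\cap U\subset J$ and $U\setminus J$ has two components.

The function $f$ is constant on each component. By (3.4), some point of $J\cap U$ is outside $F$, so the two constants agree. This contradicts $x\in F$.

**4° The set $F'$ is empty.** Suppose it is not. Being locally compact, it is a Baire space. Remove from it the following countably many hypersurfaces:

- those of Lemma 2.5;
- those containing the points that are not generic in $\mathbf M$;
- the preimages of the hyperplanes of $\Pi$ along non-singular segments of rational duration.

By 3°, a residual subset of $F'$ remains. A remaining point $x$ is non-singular. It is not sufficient, by (C), and so its forward orbit is not rich, by Key Lemma 3.1. Therefore $S^Tx\in\mathcal A_H\setminus\Pi$ for some $H$ and some rational $T$.

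By Baire's theorem, for one choice of $(H,T)$ such points are dense in a nonempty relatively open subset of $F'$. Apply the local diffeomorphism $S^T$ near one of them. We obtain a point $x_0\in F\cap\mathcal A_H$ and a neighborhood $U$ of $x_0$ with
$$U\cap\Pi=\emptyset,\qquad F\cap U\subset\overline{\mathcal A_H}.$$
Take $U$ to be a product $U'\times Y$, where the sets $\{\xi\}\times Y$ are balls in the $H$-fibres.

Remove countably many affine subspaces of codimension two from $Y$. What remains has full measure and is path connected, since any two of its points are joined within it by a broken line with a generic middle vertex. By Key Lemma 3.2, $f$ is therefore almost everywhere constant on $\{\xi\}\times Y$ whenever that fibre is regular.

Thus $f$ agrees almost everywhere in $U$ with a function of $\xi$ alone. It follows that $F\cap U$ is a union of sets $\{\xi\}\times Y$. In particular, $\overline{\mathcal A_H}\setminus\Pi$ contains a ball in the fibre of $x_0$. That fibre is regular, so this contradicts Key Lemma 3.2.

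**5° The set $F$ is empty.** We now know that $F\subset\Pi$. The hyperplanes of $\Pi$ cut the velocity space $\mathcal Z$ into finitely many chambers. Since $\operatorname{int}\mathbf Q$ is connected, $f$ is constant on the product of $\operatorname{int}\mathbf Q$ with each chamber. Hence $F=\operatorname{int}\mathbf Q\times F_0$. If $f$ is not almost everywhere constant, then $F_0$ contains an open piece of one of the hyperplanes, say $w^\perp$.

Rich orbits exist. So by §2.1 there is a pair $\sigma$ that has a regular collision and satisfies $P_\sigma w\ne0$. The normals $n$ of its regular collisions fill an open subset of the unit sphere of $L_\sigma$.

For each such $n$, the invariance of $F$ shows that the reflection in $n^\perp$ maps $F_0$ into itself. Thus $w-2\langle w,n\rangle n$ is normal to one of finitely many hyperplanes. But this vector has fixed length, and it takes infinitely many values because $\dim L_\sigma\ge2$ and $P_\sigma w\neq0$. This contradiction proves the Theorem. ∎

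## §4. Sufficiency on Hypersurfaces. Part A: A Conserved Two-Form

We prove Key Lemma 3.1. Suppose that $x$ is generic in $J$ and that its forward orbit is non-singular and rich, but not sufficient.

The spaces $\sum_{k>k_0}E_k$ decrease with $k_0$, so for large $k_0$ they all equal one space $\mathcal E\subsetneq v^\perp$. Put $D=\dim\mathcal E$ and fix such a $k_0$. Cut the collisions after the $k_0$-th into consecutive finite *blocks*, so that each block has a connected collision graph and its spaces $E_k$ span $\mathcal E$. We use only the first seven blocks. A flight belongs to a block if it is adjacent to one of its collisions.

Choose $W\perp\mathcal E$ with $W\notin\mathbb Rv$. It is neutral for all seven blocks, with advances $\alpha_k$.

**Sub-lemma 4.1.** *There are three consecutive blocks such that any two collisions $k,l$ in their union with $\alpha_k\ne\alpha_l$ satisfy $E_k\perp E_l$.*

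**Proof.** The vectors neutral for the seven blocks form the kernel of $\sum K_k$, summed over these blocks. By genericity this operator has constant rank on $J$ near $x$. So $W$ extends to an analytic field of neutral vectors on $J$ near $x$, and the advances become analytic functions.

Differentiate (2.4) along a vector of $T_xJ$:
$$\delta W^--\alpha_k\delta v^--\delta\alpha_k\,v^-=\delta W^+-\alpha_k\delta v^+-\delta\alpha_k\,v^+\in L_{\sigma_k}^\perp .$$
The reflection $R_k$ fixes this common value and exchanges $v^-$ and $v^+$. After unfolding, $\delta W-\alpha_k\delta v$ is therefore the same on the two adjacent flights, and it is orthogonal to $E_k$.

By (2.2), the Jacobi fields with $p,u\in\mathcal E$ from flight $k_0$ on form a space of dimension $2D$. Let $\mathcal X$ be the subspace of those that are tangent to $J$ at $x$. Then
$$\dim\mathcal X\ge2D-1 .$$
For a field in $\mathcal X$, let $y_k$ be the orthogonal projection to $\mathcal E$ of the unfolded $\delta W$ on flight $k$. We have shown that
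$$y_k-\alpha_ku_k=y_{k-1}-\alpha_ku_{k-1}\perp E_k,\qquad u_k-u_{k-1}\in E_k .\tag{4.2}$$

Give $\mathcal E\oplus\mathcal E$ the symplectic form
$$\Omega\big((u,y),(u',y')\big)=\langle y,u'\rangle-\langle u,y'\rangle,$$
and write $X^\Omega$ for the $\Omega$-orthogonal complement of a subspace $X$. Put
$$\pi_k=(u_k,y_k):\mathcal X\to\mathcal E\oplus\mathcal E,\qquad X_k=\pi_k\mathcal X,\qquad I_k=\{(e,\alpha_ke):e\in E_k\}.$$
The space $I_k$ is isotropic, and (4.2) says that
$$(\pi_k-\pi_{k-1})\mathcal X\subset I_k,\qquad I_k\subset X_{k-1}^\Omega\cap X_k^\Omega .\tag{4.3}$$
It follows that the two-form $\pi_k^*\Omega$ on $\mathcal X$ is independent of $k$. Let $\mathcal G$ be its kernel, and put $\mathcal K_k=\ker\pi_k$. Then
$$\mathcal K_k\subset\mathcal G,\qquad X_k\cap X_k^\Omega=\pi_k\mathcal G .$$

Let $s$ be a flight of blocks 1–3 and $s'$ a flight of blocks 5–7. A field in $\mathcal K_s\cap\mathcal K_{s'}$ has $u_s=u_{s'}=0$. By Lemma 2.3, its component $p\in\mathcal E$ is constant between these flights and orthogonal to all the spaces $E_k$ of block 4. So the field is zero, and
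$$\dim\mathcal K_s+\dim\mathcal K_{s'}\le\dim\mathcal G .$$
Hence $2\dim\mathcal K_k\le\dim\mathcal G$ holds either on all flights of blocks 1–3 or on all flights of blocks 5–7. We keep three blocks where it holds. On their flights,
$$\dim\frac{X_k^\Omega}{X_k\cap X_k^\Omega}=(2D-\dim\mathcal X+\dim\mathcal K_k)-(\dim\mathcal G-\dim\mathcal K_k)\le1 .\tag{4.4}$$
The form $\Omega$ induces a non-degenerate alternating form on this quotient. Its dimension is therefore even, and so it is zero. That is, $X_k^\Omega\subset X_k$.

Now (4.3) gives $I_k\subset X_{k-1}\cap X_k$, and then $X_k=X_{k-1}$. So $X_k$ is a single space $X$ throughout the three blocks, and every $I_k$ lies in $X\cap X^\Omega$. For $e\in E_k$ and $e'\in E_l$ we conclude that
$$0=\Omega\big((e,\alpha_ke),(e',\alpha_le')\big)=(\alpha_k-\alpha_l)\langle e,e'\rangle .\qquad∎$$

**Sub-lemma 4.5.** *We have $\nu=2$. Moreover, each of the three blocks contains collisions $k<l$ with $\alpha_k\ne\alpha_l$ for which some function $\Phi$ from the list in §2.5 satisfies*
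$$\Phi(x)=0,\qquad d\Phi=\langle e,u_k\rangle+\langle e',u_{l-1}\rangle,\qquad 0\ne e\in E_k,\quad 0\ne e'\in E_l .$$
*Here $d\Phi$ is the differential on the whole of $T_x\mathbf M$.*

**Proof.** Suppose that all advances in a block equal $\alpha$. By (2.4), the vector $W-\alpha v$, before unfolding, is constant in the block and orthogonal to all its spaces $L_\sigma$. These span $\mathcal Z$, so $W=\alpha v$, contrary to our choice.

Since the collision graph is connected, the block thus contains collisions $k<l$ with $\alpha_k\ne\alpha_l$ and $\sigma_k\cap\sigma_l\ne\emptyset$. Choose them with $l-k$ minimal.

Let $R=R_{l-1}\cdots R_{k+1}$ be the transport from flight $k$ to flight $l-1$. By minimality, intermediate collisions with different advances involve disjoint pairs, so their reflections commute. Hence $R=R'R''$, where $R'$ collects the reflections with advance $\alpha_k$ and $R''$ collects the others. Again by minimality, $R''$ fixes $L_{\sigma_k}$ pointwise and $R'$ fixes $L_{\sigma_l}$ pointwise. Therefore
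$$\langle R\xi,\xi'\rangle=\langle\xi,\xi'\rangle\qquad(\xi\in L_{\sigma_k},\ \xi'\in L_{\sigma_l}).\tag{4.6}$$

If $\sigma_k=\sigma_l$, then $R$ leaves the projections of $W$ and $v$ to $L_{\sigma_k}$ unchanged, which gives $\alpha_k=\alpha_l$. So $\sigma_k=\{i,j\}$ and $\sigma_l=\{h,j\}$ with $h\ne i$.

Let $a=v_i-v_j$ on flight $k$, and let $a'=v_h-v_j$ on flight $l-1$. Both are nonzero. By (2.1), on these flights $E_k=\iota_{ij}(a^\perp)$ and $E_l=\iota_{hj}(a'^\perp)$, respectively. Also
$$\langle\iota_{ij}c,\iota_{hj}c'\rangle=\frac{c\cdot c'}{m_j}.$$
By Sub-lemma 4.1 and (4.6), the hyperplanes $a^\perp$ and $a'^\perp$ of $\mathbb R^\nu$ are orthogonal subspaces. This forces $\nu=2$ and $a\cdot a'=0$.

Take $\Phi=a\cdot a'$. By (2.1), its differential has the stated form, with $e$ and $e'$ the unfolded vectors $\iota_{ij}a'$ and $\iota_{hj}a$. ∎

**End of the proof of Key Lemma 3.1.** For $\nu\ge3$ we already have a contradiction. For $\nu=2$, let $\Phi$ and $\Phi'$ be the functions obtained from the first and the last of the three blocks. By genericity both vanish on $J$ near $x$, so $d\Phi$ and $d\Phi'$ are linearly dependent. We show that they are independent.

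For each $\alpha$, let $\mathcal E_\alpha$ be the span of the spaces $E_k$ with advance $\alpha$ in the three blocks. By Sub-lemma 4.1 these spaces are mutually orthogonal. So each $K_k$ in the three blocks either maps into $\mathcal E_\alpha$ or annihilates it. The Jacobi fields with values in $\mathcal E_\alpha$ during these blocks therefore form a space of dimension $2\dim\mathcal E_\alpha$.

Take $\alpha=\alpha_k$, where $k$ and $e$ are those belonging to $\Phi$. On these fields $d\Phi=\langle e,u_k\rangle$. The two collisions belonging to $\Phi'$ have different advances, so at least one of the two terms of $d\Phi'$ vanishes on these fields. Hence $d\Phi'$ depends only on $u_s$, for one flight $s$ of the last block.

The middle block lies between flights $k$ and $s$. By Lemma 2.3, the map that sends a field to $(u_k,u_s)\in\mathcal E_\alpha\oplus\mathcal E_\alpha$ is injective, and so it is bijective. The field with $u_k=e$ and $u_s=0$ has $d\Phi\ne0$ and $d\Phi'=0$. Exchanging the roles of the two blocks gives a field with $d\Phi'\ne0$ and $d\Phi=0$. The differentials are independent, which is the desired contradiction. ∎

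## §5. Sufficiency on Hypersurfaces. Part B: Orbits That Split

We prove Key Lemma 3.2. Fix a regular $H$-fibre and use $b=b_H(v)$ as its coordinate. Under the decoupled flow,
$$q_i(t)-q_j(t)=\gamma_{ij}(t)+tb\pmod{\mathbb Z^\nu}\qquad(i\in H,\ j\notin H).$$
The paths $\gamma_{ij}:[0,\infty)\to\mathbb R^\nu$ are Lipschitz and do not depend on $b$. Each group conserves its momentum, so
$$\sum_{i\in H,\ j\notin H}m_im_j\,\gamma_{ij}(t)\quad\text{is constant in }t.\tag{5.1}$$

On $\mathcal A_H$ the true and decoupled forward orbits coincide. At a point of our fibre, the decoupled orbit depends continuously on the initial point over any bounded time interval. Hence the points of $\overline{\mathcal A_H}$ in the fibre satisfy
$$\operatorname{dist}\big(\gamma_{ij}(t)+tb,\ \mathbb Z^\nu\big)\ge2r\qquad\text{for all }t\ge0,\ i\in H,\ j\notin H.\tag{5.2}$$

Fix a non-principal ultrafilter on the positive integers. For a bounded continuous function $\varphi$, let $\mathsf M\varphi$ be the limit of $T^{-1}\int_0^T\varphi(t)\,dt$ along it. Put $\chi(s)=\exp(2\pi\sqrt{-1}\,s)$.

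The functions $t\mapsto\chi(\theta t)$, $\theta\in\mathbb R$, are orthonormal with respect to $\mathsf M$. By Bessel's inequality there is a countable set $\Theta\subset\mathbb R$ such that
$$\mathsf M\,\chi\big(\kappa\cdot\gamma_{ij}(t)+\theta t\big)=0\qquad\text{for all }\theta\notin\Theta,\ \kappa\in\mathbb Z^\nu,\ i\in H,\ j\notin H.\tag{5.3}$$

Discard those $b$ for which $\kappa\cdot b\in\Theta$ holds for two linearly independent vectors $\kappa\in\mathbb Z^\nu$. They form a countable union of affine subspaces of codimension two. Let $b$ satisfy (5.2) and not be discarded. There is then a primitive $\kappa_0\in\mathbb Z^\nu$ such that $\kappa\cdot b\in\Theta$ only for multiples $\kappa$ of $\kappa_0$. It remains to prove that $|\kappa_0|\le1/(4r)$ and $\kappa_0\cdot b=0$.

For each pair $i,j$, define a probability measure $\lambda$ on $\mathbb T^\nu$ by
$$\int\varphi\,d\lambda=\mathsf M\,\varphi\big(\gamma_{ij}(t)+tb\big).$$
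By (5.3), its Fourier coefficients vanish outside $\mathbb Z\kappa_0$. So $\lambda$ is invariant under translations orthogonal to $\kappa_0$. By (5.2), it vanishes on the open ball of radius $2r$ about the origin. It therefore vanishes on the band
$$\{\xi\in\mathbb T^\nu:\ \operatorname{dist}(\kappa_0\cdot\xi,\mathbb Z)<2r|\kappa_0|\}.$$
This band cannot be the whole torus, so $|\kappa_0|\le1/(4r)$.

Choose a continuous $1$-periodic function $\psi\ge0$ of mean one, supported where $\operatorname{dist}(\cdot,\mathbb Z)<2r|\kappa_0|$. Put $\phi_{ij}(t)=\kappa_0\cdot(\gamma_{ij}(t)+tb)$. Since $\lambda$ vanishes on the band, $\mathsf M\,\psi(\phi_{ij})=0$. A primitive of $\psi$ differs from the identity by a bounded function, so
$$|\phi_{ij}(T)-\phi_{ij}(0)|\le\text{const}+\operatorname{Lip}(\phi_{ij})\int_0^T\psi(\phi_{ij}(t))\,dt .$$
Thus $\phi_{ij}(T)/T\to0$ along the ultrafilter, for every pair $i,j$. Multiply by $m_im_j$ and sum. By (5.1), this gives $\kappa_0\cdot b=0$. ∎

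## §6. Sufficiency on Hypersurfaces. Part C: Transversality

It remains to prove Proposition 3.3.

**Lemma 6.1.** *The set $\mathcal A_H\setminus\Pi_H$ is null in $\mathbf M$ and in every hypersurface $J$.*

**Proof.** Only regular fibres meet $\mathcal A_H$. So by Key Lemma 3.2, the set meets every fibre within countably many subspaces of codimension two. Fubini's theorem gives the assertion for $\mathbf M$.

By analyticity, near almost every point of $J$ either $J$ is transversal to the fibres, or $J$ is everywhere tangent to them. In both cases $J$ is locally foliated by submanifolds of codimension at most one in the fibres. Our set is null in each leaf, and Fubini's theorem applies again. ∎

**Proof of Proposition 3.3.** Almost every point of $\mathbf M$ is generic, and it is non-singular by Lemma 2.5. If its forward orbit is not rich, then it lies in $\mathcal A_H$ at some rational time, for some $H$. The sets $\mathcal A_H$ are null in $\mathbf M$ by Lemma 6.1. Key Lemma 3.1 now proves the first assertion.

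Let $J\subset\mathbf M\setminus\Pi$ be a hypersurface with $Q\ge0$. It is transversal to the forward singularity hypersurfaces, which have $Q<0$. So almost every $x\in J$ has a non-singular forward orbit and is generic in $J$. By Key Lemma 3.1, it suffices to show that almost all of these orbits are rich.

Suppose that the forward orbit of $x$ has only finitely many collisions between some $H$ and $H^c$. If it has none, then $x\in\mathcal A_H\setminus\Pi_H$, which is null in $J$. Otherwise let $\{i,j\}$, with $i\in H$ and $j\notin H$, be the last such collision. Choose a rational time $T$ on the flight that follows it. Then $S^Tx\in\mathcal A_H$, and $S^T$ maps a neighborhood of $x$ in $J$ onto a hypersurface $J'$.

Countably many choices of $H$, $T$ and $J'$ cover all such points $x$. By Lemma 6.1, after discarding a null set we may assume that $\kappa\cdot b_H=0$ at $S^Tx$ for one of the vectors $\kappa$ defining $\Pi_H$. After discarding another null set, we may assume that this analytic function vanishes on $J'$ near $S^Tx$. There $J'$ coincides with the hyperplane $\{\kappa\cdot b_H=0\}$.

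The characteristic vector of this hyperplane is $(B_H\kappa,0)$, so $Q=0$ at time $T$. Since $Q\ge0$ at time zero and $Q$ is non-decreasing, $Q$ is constant on $[0,T]$. By Lemma 2.3, $B_H\kappa$ is neutral for the collision $\{i,j\}$. This means that $v_i-v_j$ is parallel to $\kappa$, and the conclusion holds at every point of $J'$ near $S^Tx$.

However, for small $c\perp\kappa$, adding $B_Hc$ to the velocity keeps us in $J'$ and changes $v_i-v_j$ by $c$. Since $\nu\ge2$, this is a contradiction. ∎

## §7. Concluding Remarks

### 7.1 The origin of the two-form

For a neutral field $W$, the one-form $\langle W,\delta v\rangle$ is the Wronskian with the Jacobi field $(W,0)$, so it is conserved. The form $\pi_k^*\Omega$ of §4 is the restriction to $\mathcal X$ of its exterior derivative. A hypersurface costs one dimension in (4.4), and parity absorbs exactly this loss. This is why one argument serves for open sets, for singularity manifolds, and for the hypersurfaces that might separate ergodic components.

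### 7.2 The role of richness

Apply Key Lemma 3.1 to $\mathbf M$, and then to the hypersurfaces containing its non-generic points. It follows that the points with a non-singular, rich, non-sufficient forward orbit lie on countably many submanifolds of codimension two. Short collision sequences do not have this property. For three disks, [Sim(2013)] discusses a sequence of three collisions whose non-sufficiency is a condition of codimension one. The argument of §4 shows that no such degeneracy persists through seven blocks.
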